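\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Meridians and rational foliations]{Meridians and rational foliations of graph manifold $\Z$-homology $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Boileau and Boyer that every graph manifold $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$ carries a smooth, horizontal, rational foliation. The proof consists of one trace computation in $SL_2(\R)$ and an induction whose step is the addition of slopes.
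\end{abstract}

\maketitle

All $3$-manifolds in this paper are compact, connected and orientable. Homology has integer coefficients unless stated otherwise.

The L-space conjecture \cite{BGW}, \cite{Ju} predicts that three properties of an irreducible rational homology $3$-sphere coincide: it is not a Heegaard Floer L-space, its fundamental group is left-orderable, and it carries a co-oriented taut foliation. The aspherical $\Z$-homology $3$-spheres are expected to have all three. For graph manifolds, that is, irreducible manifolds whose JSJ pieces are Seifert fibred, this is known:
\begin{itemize}
\item The Seifert case follows from the classification of horizontal foliations by Eisenbud, Hirsch and Neumann \cite{EHN}, Jankins and Neumann \cite{JN}, and Naimi \cite{Na}. See also \cite{CM}, and \cite{CW} for a short proof of Naimi's theorem.

\item Clay, Lidman and Watson \cite{CLW} proved left-orderability. Boileau and Boyer \cite{BB} then constructed smooth taut foliations, from which they deduced both of the other properties.

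\item Boyer and Clay \cite{BC1}, \cite{BC2} used the classification above to develop a theory of slope detection for graph manifolds. Together with \cite{HRRW}, it shows that a graph manifold which is not an L-space has a taut $C^0$ foliation. This applies to toroidal $\Z$-homology $3$-spheres by \cite{Ef} or \cite{HRW}, but does not by itself give a smooth foliation.
\end{itemize}

Our purpose is to reprove the main theorem of \cite{BB} without any of these results. We use the terminology of that paper. A codimension one foliation of a graph manifold is {\it horizontal} if it is transverse to the Seifert fibres of every piece, the Seifert structure of each piece being taken up to isotopy. It is {\it rational} if every leaf meets every JSJ torus in a union of circles. A horizontal foliation is taut, because each leaf crosses a Seifert fibre. On a $\Z$-homology $3$-sphere it is also co-orientable, because $H^1(\,\cdot\,;\Z/2)$ vanishes.

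\begin{thm}[Boileau--Boyer]\label{main}
Every graph manifold $\Z$-homology $3$-sphere $W$ other than $S^3$ and $\Sigma(2,3,5)$ carries a $C^\infty$ foliation which is horizontal and rational.
\end{thm}

The proof in \cite{BB} is an induction on closed manifolds obtained by Dehn filling, so it has to control the fillings which are reducible, $S^3$ or $\Sigma(2,3,5)$. For this it uses the classification of horizontal foliations, Dehn filling theorems of Gordon--Luecke and Boyer--Zhang, and a case analysis of the Seifert knots in $S^3$ and $\Sigma(2,3,5)$. A further argument is needed when a longitude is a Seifert fibre.

We induct on a different statement, Proposition \ref{meridians}. It concerns a $\Z$-homology solid torus $Y$ cut from $W$, and says that {\it every} slope at distance $1$ from the longitude of $Y$ is a limit of boundary slopes of horizontal foliations on $Y$. This statement has no exceptional fillings to avoid. Its base case comes from a trace formula, and its inductive step uses only foliations defined by closed $1$-forms. Apart from basic facts about Seifert fibrations and the JSJ decomposition, the only outside input is the continuity of the translation number.

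The inductive statement is modelled on the meridional detection theorem of Boyer, Gordon and Hu \cite[\S 1]{BGH}. They show that slopes at distance $1$ from the longitude are detected by Floer homology, by left-orders and, when the manifold fibres over the circle, by taut foliations. They apply this to toroidal $\Z$-homology $3$-spheres by gluing. Their foliations need not meet the boundary in circle fibrations, and we do not use their results. Splitting off an outermost Seifert manifold, as we do at the end, is the method of \cite{CLW} and \cite{BB}. The two lemmas of \S\ref{sec:block} are known in substance: suspensions and representations into the finite covers of $PSL_2(\R)$ are the constructive tools of \cite{EHN} and \cite{JN}. We include their proofs. The new points are the inductive step of Proposition \ref{meridians} and the uniform treatment of its base case in Proposition \ref{base}.

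In \S\ref{sec:branches} we cut $W$ into standard blocks and record one determinant. In \S\ref{sec:block} we foliate a block and deal with the manifolds containing only one. The induction and the proof of Theorem \ref{main} occupy \S\ref{sec:existence}.

\section{Blocks and branches of graph manifold $\Z$-homology $3$-spheres}\label{sec:branches}

From now on $W \ne S^3$ is a graph manifold $\Z$-homology $3$-sphere. A {\it block} is a copy of $P = F \times S^1$, where $F$ is a pair of pants and $S^1 = \R/\Z$. The following decomposition goes back to Waldhausen \cite{Wa}.

\begin{lemma}\label{decomposition}
There is a finite family $\mathcal T$ of disjoint tori, containing the JSJ tori, which cuts $W$ into blocks and fibred solid torus neighbourhoods of the exceptional fibres. The circles $\{\mathrm{pt}\} \times S^1$ of each block are Seifert fibres, there is at least one block, and the dual graph of $\mathcal T$ is a tree.
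\end{lemma}

\begin{proof}
Since $H_1(W;\Z/2) = 0$, every closed surface in $W$ separates. So the dual graph of any family of disjoint tori is a tree. The base of each piece is planar, since otherwise it would contain a non-separating simple closed curve missing the cone points, and the preimage of this curve would not separate $W$.

Let $n$ be the total number of boundary tori and exceptional fibres of a piece. If $n \le 2$, the piece is a solid torus, a product $S^1 \times S^1 \times I$, or a union of two solid tori. The first two are not JSJ pieces of $W$, and the third forces $W = S^3$. Hence $n \ge 3$. Removing neighbourhoods of the exceptional fibres leaves the product of an $n$-holed sphere with $S^1$, and vertical tori cut this into $n-2$ blocks.
\end{proof}

Fix $\mathcal T$. Give the boundary tori of the blocks and of the solid tori $D^2 \times S^1$ their standard linear structures and collars, so that the Seifert fibres are straight. A diffeomorphism of a torus is isotopic to a linear one, and the isotopy can be taken fibre-preserving if the diffeomorphism is. We may therefore assume that all gluing maps are linear. Each $T \in \mathcal T$ then has a single linear structure and a product neighbourhood $T \times (-1,1)$.

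The {\it slopes} on $T$ are the points of the circle $P(H_1(T;\R))$. We use the same letter for a non-zero class and its slope.

A {\it branch} is the closure of a component of $W \setminus T$ for some $T \in \mathcal T$. If $X$ and $Y$ are the two branches bounded by $T$, the Mayer--Vietoris sequence gives $H_1(T) \cong H_1(X) \oplus H_1(Y)$. Both summands have positive rank, so both are infinite cyclic. Thus $H_1(T) \to H_1(Y)$ is onto, and its kernel is generated by a primitive class $\lambda_Y$, the {\it longitude} of $Y$. A {\it meridian} of $Y$ is any class $\mu$ such that $\mu, \lambda_Y$ is a basis of $H_1(T)$, or equivalently such that $\mu$ generates $H_1(Y)$. We note two facts.
\begin{itemize}
\item $\lambda_X$ is a meridian of $Y$.
\item If $\mu$ is a meridian of $Y$, so is $\mu + n\lambda_Y$. As $n \to \pm\infty$, these slopes converge to $\lambda_Y$ from opposite sides.
\end{itemize}

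A branch is {\it trivial} if it is one of the solid tori of Lemma \ref{decomposition}. A non-trivial branch has the form
$$Y = P \cup Y_1 \cup Y_2,$$
where $P = F \times S^1$ is a block and $Y_1, Y_2$ are branches with fewer blocks than $Y$. Label the boundary circles $c_0, c_1, c_2$ of $F$ so that the tori $T_i = c_i \times S^1$ satisfy $T_0 = \partial Y$, $T_1 = \partial Y_1$ and $T_2 = \partial Y_2$. Orient and base the circles so that $c_0 = c_1c_2$ in $\pi_1(F)$. If $h$ is the class of the fibre, then $c_1, c_2, h$ is a basis of $H_1(P)$ and $c_0 = c_1 + c_2$.

We identify the slopes on $T_i$ with $\R \cup \{\infty\}$ by $ac_i - bh \mapsto b/a$. Write
$$\lambda_{Y_i} = a_ic_i - b_ih, \qquad a_i \ge 0 \qquad (i = 1,2).$$
If $Y_i$ is trivial, then $a_i$ is the multiplicity of its core, so $a_i \ge 2$.

\begin{lemma}\label{determinant}
If $kc_0 - mh$ is a meridian of $Y$, then
\begin{equation}\label{det}
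k(a_1b_2 + a_2b_1) - ma_1a_2 = \pm 1.
\end{equation}
In particular $a_1, a_2$ and $k$ are pairwise coprime. If $a_1a_2 \ne 0$, then $\lambda_Y$ has slope $b_1/a_1 + b_2/a_2$.
\end{lemma}

\begin{proof}
Each map $H_1(T_i) \to H_1(Y_i)$ is onto with kernel generated by $\lambda_{Y_i}$, so $H_1(Y) = H_1(P)/\langle \lambda_{Y_1}, \lambda_{Y_2} \rangle$. A meridian generates this group. Hence the vectors $(a_1, 0, -b_1)$, $(0, a_2, -b_2)$, $(k,k,-m)$ form a basis of $\Z^3$, and their determinant is the left side of \eqref{det}. For the last assertion, the class $a_1a_2c_0 - (a_1b_2 + a_2b_1)h = a_2\lambda_{Y_1} + a_1\lambda_{Y_2}$ vanishes in $H_1(Y)$.
\end{proof}

\section{Horizontal foliations and detected slopes on a single block}\label{sec:block}

Call a foliation on a union of blocks and solid tori {\it admissible} if
\begin{itemize}
\item it is $C^\infty$ and transverse to the Seifert fibres of each block and each solid torus, and
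\item near each torus of $\mathcal T$ in the union, it is the product of an interval with a linear foliation of rational slope.
\end{itemize}
Admissible foliations on the two sides of a torus of $\mathcal T$ which have the same slope on it fit together to form an admissible foliation. An admissible foliation of $W$ is horizontal and rational.

For a branch $Y$, let $\D(Y)$ be the set of slopes on $\partial Y$ of admissible foliations of $Y$. These slopes are strongly detected in the sense of \cite{BB}. If $Y$ is trivial, the foliation by discs shows that $\lambda_Y \in \D(Y)$.

Say that a triple $(s_1,s_2;s_0)$ of rational numbers is {\it realised} if $P$ has an admissible foliation of slope $s_i$ on $T_i$ for $i = 0,1,2$. Let $\sh(s)$ be the translation $t \mapsto t+s$, and let $G$ be the group of $C^\infty$ diffeomorphisms of $\R$ commuting with $\sh(1)$.

\begin{lemma}\label{suspension}
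Let $f_1, f_2 \in G$ and $f_0 = f_1f_2$. If each $f_i$ is conjugate in $G$ to $\sh(s_i)$, where $s_i \in \Q$, then $(s_1,s_2;s_0)$ is realised.
\end{lemma}

\begin{proof}
Let $\pi_1(F)$ act on $\R$ by $c_i \mapsto f_i$, and form the $\R$-bundle $E = (\widetilde F \times \R)/\pi_1(F)$ over $F$. The images of the surfaces $\widetilde F \times \{t\}$ foliate $E$ transversely to the fibres. The translation $\sh(1)$ induces a bundle automorphism $z$ which preserves this foliation.

A {\it fibre coordinate} over an open set $U \subset F$ is a smooth function $\theta\colon E|_U \to \R$ which has positive derivative along the fibres and satisfies $\theta \circ z = \theta + 1$. Fibre coordinates exist locally. Over the collar of $c_i$, with angular coordinate $u \in \R/\Z$, the given conjugacy identifies $E$ with the product of an interval and
$$\R^2/\bigl((u,t) \sim (u+1, t+s_i)\bigr).$$
Here $\theta = t - s_iu$ is a fibre coordinate, in which the foliation is given by $d\theta + s_i\,du = 0$.

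The conditions defining a fibre coordinate are convex. So a partition of unity on $F$ yields a global fibre coordinate which agrees with these three near $\partial F$. It identifies $E/\langle z \rangle$ with $F \times \R/\Z = P$. The resulting foliation of $P$ is admissible, with direction $c_i - s_ih$ on $T_i$.
\end{proof}

\begin{lemma}\label{realised}
Let $s_1, s_2 \in \Q$.

$(1)$ The triple $(s_1,s_2;s_1+s_2)$ is realised.

$(2)$ Let $k \ge 1$ be an integer with $ks_1, ks_2 \notin \Z$, and put $m = \lfloor ks_1 \rfloor + \lfloor ks_2 \rfloor + 1$. Then $(s_1,s_2;s_0)$ is realised for every rational $s_0$ strictly between $s_1+s_2$ and $m/k$.
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{suspension} with $f_i = \sh(s_i)$.

For (2), cover the circle of rays from the origin of $\R^2$ by sending $t \in \R$ to the ray of argument $\pi kt$. Let $G_k$ be the group of all lifts to $\R$ of the elements of $SL_2(\R)$ acting on this circle. Since linear maps preserve pairs of opposite rays, $\sh(1/k)$ is central in $G_k$. Thus $G_k \le G$. The translation $\sh(s)$ lifts the rotation through the angle $\pi ks$, and every lift of a rotation is a translation.

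Recall that the translation number $\tau(f) = \lim f^n(0)/n$ is continuous on $G$ and invariant under conjugation \cite[\S 5]{Gh}. A matrix $M \in SL_2(\R)$ with $|\tr M| < 2$ is conjugate in $SL_2(\R)$ to a rotation. Therefore any lift $f$ of $M$ is conjugate in $G_k$ to $\sh(\tau(f))$, and
\begin{equation}\label{elliptic}
\tfrac12 \tr M = \cos(\pi k\tau(f)).
\end{equation}

By Lemma \ref{suspension} it suffices to find $g \in G_k$ such that $\sh(s_1)\,g\sh(s_2)\,g^{-1}$ is conjugate in $G_k$ to $\sh(s_0)$. As $\sh(1/k)$ is central, we may subtract $\lfloor ks_i \rfloor/k$ from $s_i$ for $i = 1,2$, and the sum of these two numbers from $s_0$. So assume that $0 < ks_1, ks_2 < 1$ and $m = 1$. Assume also that $k(s_1+s_2) \ne 1$, since otherwise there is nothing to prove.

Let $g_r$ be the lift of $\operatorname{diag}(e^{r/2}, e^{-r/2})$ fixing $0$, and put $\varphi_r = \sh(s_1)\,g_r\sh(s_2)\,g_r^{-1}$. With $\alpha_i = \pi ks_i \in (0,\pi)$, this is a lift of
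$$M_r = \begin{pmatrix} \cos\alpha_1 & -\sin\alpha_1 \\ \sin\alpha_1 & \cos\alpha_1 \end{pmatrix}
\begin{pmatrix} \cos\alpha_2 & -e^{r}\sin\alpha_2 \\ e^{-r}\sin\alpha_2 & \cos\alpha_2 \end{pmatrix},$$
and
$$\tfrac12 \tr M_r = \cos\alpha_1\cos\alpha_2 - \cosh r\,\sin\alpha_1\sin\alpha_2 .$$
As $r$ increases from $0$, this quantity decreases strictly from $\cos(\alpha_1+\alpha_2) \in (-1,1)$ and reaches $-1$ at some $r_0 > 0$. By \eqref{elliptic}, the continuous function $k\tau(\varphi_r)$ takes no integer value on $[0,r_0)$. It starts at $k(s_1+s_2)$, so it stays in one of the intervals $(0,1)$ and $(1,2)$. By \eqref{elliptic} again, it tends to $1$ as $r \to r_0$. Hence $\tau(\varphi_r) = s_0$ for some $r < r_0$, and this $\varphi_r$ is conjugate to $\sh(s_0)$.
\end{proof}

The next proposition starts the induction. Its point is that the denominator of a meridian is the right choice of $k$.

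\begin{prop}\label{base}
Let $X$ be a branch containing exactly one block. Then $\D(X)$ contains every rational slope in some neighbourhood of $\lambda_X$, and every meridian of $X$ is an accumulation point of $\D(X)$.
\end{prop}

\begin{proof}
Write $X = P \cup Y_1 \cup Y_2$ with $Y_1, Y_2$ trivial, so that $a_1, a_2 \ge 2$. Put $s_i = b_i/a_i \in \D(Y_i)$. Then $s_0 \in \D(X)$ whenever $(s_1,s_2;s_0)$ is realised. In particular $\lambda_X = s_1+s_2 \in \D(X)$.

Let $kc_0 - mh$ be a meridian of $X$, with $k \ge 0$. By Lemma \ref{determinant}, $k$ is prime to $a_1a_2$. Hence $k \ge 1$, and the fractional part $\{ks_i\}$ lies in $[1/a_i,\, 1 - 1/a_i]$. Dividing \eqref{det} by $a_1a_2$ gives
$$m - \lfloor ks_1 \rfloor - \lfloor ks_2 \rfloor = \{ks_1\} + \{ks_2\} \mp \frac{1}{a_1a_2}.$$
The right side lies strictly between $0$ and $2$, so the integer on the left is $1$. By Lemma \ref{realised}(2), $\D(X)$ contains every rational number strictly between $\lambda_X$ and $m/k$. These two numbers are distinct, so the meridian is an accumulation point of $\D(X)$. The first assertion follows because there are meridians on both sides of $\lambda_X$.
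\end{proof}

For example, the trefoil exterior has $s_1 = 1/2$ and $s_2 = 1/3$. The meridians $4/5$ and $1$ show that $\D(X) \supset (4/5, 1) \cap \Q$. The fillings along these two meridians are $\Sigma(2,3,5)$ and $S^3$, so a meridian need not itself belong to $\D(X)$.

Lemma \ref{realised} also settles the smallest case of Theorem \ref{main}. This is the only place where $\Sigma(2,3,5)$ has to be excluded.

\begin{prop}\label{oneblock}
If $W$ contains exactly one block and $W \ne \Sigma(2,3,5)$, then $W$ has an admissible foliation.
\end{prop}

\begin{proof}
Here $W$ is the union of $P$ and three trivial branches, whose longitudes have slopes $s_i = b_i/a_i$ on $T_i$, in lowest terms with $a_i \ge 2$ ($i = 0,1,2$). We must realise $(s_1,s_2;s_0)$.

Put $N = a_0a_1a_2$. The slope $s_0$ is a meridian of the branch $P \cup Y_1 \cup Y_2$. So by Lemma \ref{determinant} the $a_i$ are pairwise coprime and, after reversing $h$ if necessary,
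\begin{equation}\label{euler}
s_0 = s_1 + s_2 + 1/N.
\end{equation}
The only Seifert $\Z$-homology $3$-sphere with multiplicities $2,3,5$ is $\Sigma(2,3,5)$ \cite{Se}. Every other pairwise coprime triple of integers $a_i \ge 2$ has $\sum 1/a_i \le \frac12 + \frac13 + \frac17 < 1$. Thus
$$k = N\Bigl(1 - \frac1{a_0} - \frac1{a_1} - \frac1{a_2}\Bigr)$$
is a positive integer.

For $i = 1,2$ we have $k \equiv -N/a_i \pmod{a_i}$, while multiplying \eqref{euler} by $N$ gives $b_iN/a_i \equiv -1 \pmod{a_i}$. Hence $kb_i \equiv 1 \pmod{a_i}$, that is, $\{ks_i\} = 1/a_i$. With $m = \lfloor ks_1 \rfloor + \lfloor ks_2 \rfloor + 1$ we obtain
$$ks_0 = \Bigl(m - 1 + \frac1{a_1} + \frac1{a_2}\Bigr) + \frac kN = m - \frac1{a_0}.$$
So $s_1 + s_2 < s_0 < m/k$, and Lemma \ref{realised}(2) applies.
\end{proof}

\section{Rational foliations on graph manifolds with several blocks}\label{sec:existence}

\begin{prop}\label{meridians}
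Every meridian of a non-trivial branch $Y$ is an accumulation point of $\D(Y)$.
\end{prop}

\begin{proof}
We induct on the number of blocks in $Y = P \cup Y_1 \cup Y_2$. If there is only one, apply Proposition \ref{base}. Otherwise at least one $Y_i$ is non-trivial, and we can number them so that
$$Y_1 \text{ is non-trivial and } a_2 \ne 0.$$
This is clear if $a_1a_2 \ne 0$. If some $a_i$ vanishes, call it $a_1$. Then $Y_1$ is non-trivial, and $a_2 = 1$ because $a_1$ and $a_2$ are coprime.

The longitude $s_2 = b_2/a_2 \in \Q$ of $Y_2$ lies in the closure of $\D(Y_2)$. Indeed, if $Y_2$ is trivial it lies in $\D(Y_2)$. If not, it is a limit of meridians of $Y_2$, and these lie in the closure by induction.

Let $\sigma$ be the homeomorphism from the slopes on $T_1$ to the slopes on $T_0$ given by $\sigma(s) = s + s_2$ and $\sigma(\infty) = \infty$. If $s \in \D(Y_1)$ and $s' \in \D(Y_2)$ are finite, then $s + s' \in \D(Y)$ by Lemma \ref{realised}(1) and gluing. Letting $s'$ tend to $s_2$ gives
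$$\sigma\bigl(\D(Y_1) \setminus \{\infty\}\bigr) \subset \overline{\D(Y)}.$$
Neither deleting one point from a set nor taking its closure changes its accumulation points. So $\sigma$ sends accumulation points of $\D(Y_1)$ to accumulation points of $\D(Y)$.

Now let $\mu = kc_0 - mh$ be a meridian of $Y$. The slope $\sigma^{-1}(\mu)$ is represented by
$$\mu_1 = ka_2\,c_1 - (ma_2 - kb_2)\,h,$$
and this remains true when $k = 0$. Up to sign, the intersection number of $\mu_1$ with $\lambda_{Y_1} = a_1c_1 - b_1h$ is
$$ka_2b_1 - a_1(ma_2 - kb_2),$$
which equals $\pm 1$ by \eqref{det}. Thus $\mu_1$ is a meridian of $Y_1$. By induction it is an accumulation point of $\D(Y_1)$, and so $\mu = \sigma(\mu_1)$ is an accumulation point of $\D(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{oneblock} we may suppose that $W$ contains at least two blocks. The blocks span a subtree of the dual graph of $\mathcal T$. A leaf of this subtree, together with its two adjacent solid tori, is a branch $X$ with exactly one block. The complementary branch $Y$ is non-trivial.

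By Proposition \ref{base}, every rational slope close enough to $\lambda_X$ belongs to $\D(X)$. Since $\lambda_X$ is a meridian of $Y$, Proposition \ref{meridians} shows that one of these slopes belongs to $\D(Y)$. Admissible foliations of $X$ and $Y$ with this slope glue to an admissible foliation of $W$, which is $C^\infty$, horizontal and rational.
\end{proof}

\begin{thebibliography}{HRRW}

\bibitem[BB]{BB} M. Boileau and S. Boyer, {\it Graph manifolds $\Z$-homology $3$-spheres and taut foliations}, J. Topol. {\bf 8} (2015), 571--585; arXiv:1303.5264.

\bibitem[BC1]{BC1} S. Boyer and A. Clay, {\it Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. {\bf 310} (2017), 159--234.

\bibitem[BC2]{BC2} S. Boyer and A. Clay, {\it Slope detection, foliations in graph manifolds, and L-spaces}, arXiv:1510.02378.

\bibitem[BGH]{BGH} S. Boyer, C. McA. Gordon and Y. Hu, {\it Slope detection and toroidal $3$-manifolds}, arXiv:2106.14378.

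\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, {\it On L-spaces and left-orderable fundamental groups}, Math. Ann. {\bf 356} (2013), 1213--1245.

\bibitem[CM]{CM} S. Caillat-Gibert and D. Matignon, {\it Existence of taut foliations on Seifert fibered homology $3$-spheres}, arXiv:1101.3710.

\bibitem[CW]{CW} D. Calegari and A. Walker, {\it Ziggurats and rotation numbers}, J. Mod. Dyn. {\bf 5} (2011), 711--746.

\bibitem[CLW]{CLW} A. Clay, T. Lidman and L. Watson, {\it Graph manifolds, left-orderability and amalgamation}, Algebr. Geom. Topol. {\bf 13} (2013), 2347--2368.

\bibitem[Ef]{Ef} E. Eftekhary, {\it Bordered Floer homology and existence of incompressible tori in homology spheres}, Compos. Math. {\bf 154} (2018), 1222--1268.

\bibitem[EHN]{EHN} D. Eisenbud, U. Hirsch and W. Neumann, {\it Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. {\bf 56} (1981), 638--660.

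\bibitem[Gh]{Gh} \'E. Ghys, {\it Groups acting on the circle}, Enseign. Math. {\bf 47} (2001), 329--407.

\bibitem[HRRW]{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, {\it L-spaces, taut foliations, and graph manifolds}, Compos. Math. {\bf 156} (2020), 604--612.

\bibitem[HRW]{HRW} J. Hanselman, J. Rasmussen and L. Watson, {\it Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. {\bf 37} (2024), 391--498.

\bibitem[JN]{JN} M. Jankins and W. Neumann, {\it Rotation numbers of products of circle homeomorphisms}, Math. Ann. {\bf 271} (1985), 381--400.

\bibitem[Ju]{Ju} A. Juh\'asz, {\it A survey of Heegaard Floer homology}, in: New ideas in low dimensional topology, World Scientific, 2015, 237--296.

\bibitem[Na]{Na} R. Naimi, {\it Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. {\bf 69} (1994), 155--162.

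\bibitem[Se]{Se} H. Seifert, {\it Topologie dreidimensionaler gefaserter R\"aume}, Acta Math. {\bf 60} (1933), 147--238.

\bibitem[Wa]{Wa} F. Waldhausen, {\it Eine Klasse von $3$-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. {\bf 3} (1967), 308--333, and {\bf 4} (1967), 87--117.

\end{thebibliography}

\end{document}
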